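\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bm}{\mathbf{m}}
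\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title[Ionic KdV structure at arbitrary collision frequency]{Ionic KdV structure in plasmas with arbitrary collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Vlasov-Poisson-Landau system for ions in the combined cold-ions and longwave limit $\eps\to0$. Duan, Li, Yang and Yang justified the Korteweg-de Vries approximation for collision frequencies $\eps^{3/2}\lesssim\nu\lesssim\eps^{1/2}$, and left open the regime of much weaker collisions. We prove it for every $\nu\in[0,\infty)$, with constants independent of $\nu$, for classical solutions on any finite interval of the KdV time and for waves of arbitrary amplitude. The data are smooth $O(\eps)$ perturbations, with nearly Maxwellian decay, of a drifting Maxwellian, and need not be prepared. The solution splits into two counter-propagating KdV waves up to an error $O(\eps^{1/2})$. For a single wave the error is $O(\eps)$, which is optimal.

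The proof uses the macro-micro decomposition in the frame of the bulk velocity. For weak collisions, the highest order energy is weighted by the velocity derivative of an approximate solution. This weight is regularized in a thin layer, whose width balances the electric field against the Landau diffusion.
\end{abstract}

\subjclass[2020]{35Q83, 35Q84, 35Q53, 35B40, 82D10}
\keywords{Vlasov-Poisson-Landau system, Korteweg-de Vries equation, cold-ions limit, longwave limit, collisionless limit, macro-micro decomposition, energy method}
\maketitle
\tableofcontents

\section{Introduction}

The ions of an unmagnetized plasma with slab symmetry are described by the Vlasov-Poisson-Landau (VPL) system
\begin{equation}\label{VPL}
\pa_tF+v_1\pa_xF-\pa_x\phi\,\pa_{v_1}F=\nu Q(F,F),\qquad -\pa_x^2\phi=\rho-(1+\phi).
\end{equation}
Here $F(t,x,v)\ge0$ is the ion distribution at $x\in\R$ and $v\in\R^3$, $\rho=\int F\,dv$ is its density, and $\phi$ is the electric potential. The electron density $1+\phi$ is given by the linearized Boltzmann relation. The number $\nu\ge0$ is the collision frequency, and $Q$ is the Landau operator for Coulomb interactions:
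\[
Q(X,Y)=\na_v\cdot\big\{(\Phi*X)\na_vY-(\Phi*\na_vX)Y\big\},\qquad \Phi_{ij}(v)=\frac1{|v|}\Big(\delta_{ij}-\frac{v_iv_j}{|v|^2}\Big).
\]

Ion acoustic waves of amplitude $\eps$ and length $\eps^{-1/2}$ are expected to follow the Korteweg-de Vries (KdV) equation for times of order $\eps^{-3/2}$. For the Euler-Poisson system this was proved by Guo-Pu \cite{GP} and Lannes-Linares-Saut \cite{LLS}. At the kinetic level, three results are known to us.
\begin{itemize}
\item[(a)] {\it No collisions.} Han-Kwan \cite{HK} introduced the scaling in which the ion velocities are of size $\eps$. He proved the limit on the torus for weak solutions with $\nu=0$, assuming that the data become monokinetic in the rescaled variables.
\item[(b)] {\it Strong collisions.} Duan-Yang-Yu \cite{DYY} treated warm ions, under a different scaling, for $\eps^{-3/2}\lesssim\nu\lesssim\eps^{-5/2}$.
\item[(c)] {\it Weak collisions.} In the scaling of (a), Duan-Li-Yang-Yang \cite{DLYY} constructed solutions near local Maxwellians which converge to a KdV wave of arbitrary amplitude, provided that $\eps^{3/2}\lesssim\nu\lesssim\eps^{1/2}$. They pointed out that for $\nu\ll\eps^{7/2}$ collisions no longer dominate and Landau damping may take over, and they left this regime open.
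\end{itemize}

The purpose of this paper is to remove the condition on $\nu$ in (c). The precise statement is Theorem \ref{main}. We make three comments on it.
\begin{itemize}
\item The lifespan and the error bound are uniform in $\nu\in[0,\infty)$. Thus one theorem covers the Vlasov-Poisson system, the open regime, the range of \cite{DLYY} and the hydrodynamic regime.
\item The data in \cite{DLYY} lie within $O(\eps^2)$ of a local Maxwellian built from one KdV wave and three orders of correctors. Here the density, velocity and temperature profiles are independent of each other, and the non-Maxwellian part may be of size $\eps$.
\item We ask for more derivatives and for faster decay in $v$ than \cite{DLYY}, so neither class of data contains the other; see Remark \ref{rk.scope}.
\end{itemize}

Section \ref{secMain} contains the reformulation, the main result and the ideas of the proof. Section \ref{secPre} collects the properties of the collision operator, of a linear approximation and of the weight. The energy estimates are in Section \ref{secEnergy}, and the theorem is proved in Section \ref{secProof}. The appendix contains the proof of the collision estimates and the local existence theory.

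\section{Main results}\label{secMain}

As in \cite{HK,DLYY}, we look for a solution of \eqref{VPL} of the form
\begin{equation}\label{scaling}
\eps^{-3}F\big(\eps^{3/2}t,\eps^{1/2}(x-t),\eps^{-1}v\big),\qquad \eps\phi\big(\eps^{3/2}t,\eps^{1/2}(x-t)\big).
\end{equation}
With $D=\pa_t-\eps^{-1}\pa_x$ and $\la=\nu\eps^{-9/2}$, the new unknowns solve
\begin{equation}\label{rVPL}
DF+v_1\pa_xF-\eps^{-1}\phi_x\pa_{v_1}F=\la Q(F,F),\qquad \eps\phi-\eps^2\phi_{xx}=\rho-1 .
\end{equation}
Throughout, $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, $LX=Q(\mu,X)+Q(X,\mu)$ and $s=20$.

\subsection{Decomposition of the system}
Let $\rho u=\int v_1F\,dv$ and $h(t,x,w)=F(t,x,w+ue_1)$. Write
\[
\pa_1=\pa_{w_1},\qquad D_u=D+u\pa_x,\qquad r=\rho-1,\qquad a=\rho^{-1}\pa_x\int w_1^2h\,dw .
\]
Then
\begin{gather}
D\rho+(\rho u)_x=0,\qquad D_uu+\eps^{-1}\phi_x=-a,\label{fluid}\\
\CT h=\la Q(h,h),\qquad \CT:=D_u+w_1\pa_x+(a-w_1u_x)\pa_1 .\label{eqh}
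\end{gather}
The vector field $\CT$ is divergence free, and it does not contain the electric field.

A {\it collision invariant} is a linear combination $q$ of $1,w_i,|w|^2$; the norm of its coefficients is written $|q|$. A function is {\it microscopic} if it is orthogonal to all collision invariants. Derivatives of microscopic functions are microscopic. We decompose $h=M+G$, where $G$ is microscopic and
\[
M=\rho(2\pi\theta)^{-3/2}e^{-|w-U|^2/(2\theta)},\qquad U=(0,U_2,U_3).
\]
Put $\bp=(\rho,U_2,U_3,\theta)$ and $\bp_0=(1,0,0,1)$, and let $\bm$ be the vector of moments of $G$ of degree at most three. Every $X$ splits uniquely as $X=qM+P_1X$ with $P_1X$ microscopic. The remaining conservation laws are
\begin{equation}\label{moments}
\begin{gathered}
\rho D_uU_i=-\pa_x\int w_1w_iG\,dw\quad(i=2,3),\\
\tfrac32\rho\theta D_u\log(\theta\rho^{-2/3})=-\tfrac12\pa_x\int w_1|w|^2G\,dw+U\cdot\pa_x\int w_1wG\,dw-u_x\int w_1^2G\,dw,
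\end{gathered}
\end{equation}
and the microscopic part solves
\begin{equation}\label{eqG}
\CT G=\la LG+\la\CN-\CT M,\qquad \CN=Q(M-\mu+G,G)+Q(G,M-\mu).
\end{equation}

\subsection{KdV profiles}
Let $\phi_+$ and $\phi_-$ solve
\begin{equation}\label{KdV}
2\pa_t\phi_\pm\pm\big(\pa_x^3\phi_\pm+3\phi_\pm\pa_x\phi_\pm\big)=0 .
\end{equation}
Data in $H^s(\R)$ give unique global solutions, whose $H^s$ norms are bounded in terms of those of the data \cite{BS}. We set
\[
\phi_-^\eps(t,x)=\phi_-(t,x+2t/\eps),\qquad \bar\phi=\phi_++\phi_-^\eps,\qquad \bar u=\phi_+-\phi_-^\eps .
\]

\subsection{Notations}
We distinguish two cases, separated by $\nu=\eps^{7/2}$:
\begin{align*}
&\text{Case I }(0\le\la\le\eps^{-1}):&&\CG=\mu(z),&&\vartheta=\rho^2,&&\ka=\eps^4,&&\Lambda=|\log\eps|^{1/2};\\
&\text{Case II }(\la>\eps^{-1}):&&\CG=M,&&\vartheta=\theta,&&\ka=\la^{-4},&&\Lambda=1.
\end{align*}
Here $z=(z_1,z')=(w_1/\rho,w_2,w_3)$. In both cases $\vartheta\pa_1\CG=-w_1\CG$. Our weight is
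\begin{equation}\label{defW}
W=\CG+\ka e^{-\alpha(t)|w|^2},\qquad \alpha(t)=\tfrac18e^{-Kt},\qquad K=4+2\|\bar u_x\|_{L^\infty([0,T]\times\R)},
\end{equation}
and we write $\tau=1-\CG/W\in(0,1)$. With $\si=\Phi*\mu$ and $\jw=(1+|w|^2)^{1/2}$, define
\[
|X|^2=\int\frac{X^2}W\,dw,\qquad |X|_\si^2=\int\frac{\si\na X\cdot\na X+\jw^{-1}X^2}{W}\,dw,\qquad [\Psi]^2=\int W\si\na\Psi\cdot\na\Psi\,dw ,
\]
where $\na=\na_w$. In pointwise bounds, $|\cdot|$ is the absolute value. The $L^2_x$ norms of $|X|$ and $|X|_\si$ are $\|X\|$ and $\|X\|_\si$, and $(\cdot,\cdot)$ is the inner product of $\|\cdot\|$. With $\pa^j_\be=\pa_x^j\pa_w^\be$, we put
\[
\|X\|_n^2=\sum_{j+|\be|\le n}\|\pa^j_\be X\|^2,\qquad \|X\|_{\si,n}^2=\sum_{j+|\be|\le n}\|\pa^j_\be X\|_\si^2 .
\]
An additional subscript $*$ means that $W$ is replaced by $\mu^{19/10}$. The energy functional is
\begin{equation}\label{defE}
\CE(t)=1+\|(\bp-\bp_0,u,\phi)\|_{H^s}^2+\eps\|\phi\|_{H^{s+1}}^2+\|G\|_s^2 .
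\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{main}
For all $A,T>0$ there are $\eps_0,c,C>0$, depending only on $A$ and $T$, with the following property. Let
\[
0<\eps\le\eps_0,\qquad 0\le\nu<\infty .
\]
Let $\phi_\pm$ solve \eqref{KdV}, and let
\[
F_\ini(x,v)=(\mu+\eps f_\ini)\big(x,v-\bar u(0,x)e_1\big)\ge0,
\]
where
\begin{equation}\label{data}
\|\phi_\pm(0)\|_{H^s}\le A,\qquad \|\mu^{-24/25}f_\ini\|_{H^s_{x,v}}\le A,\qquad \Big\|\int f_\ini\,dv-\bar\phi(0)\Big\|_{H^1}\le A\eps .
\end{equation}
Then \eqref{rVPL} has a unique solution $F\ge0$ with $F(0)=F_\ini$ and $e^{|v|^2/5}(F-\mu)\in C([0,T];H^s_{x,v})$. It satisfies $\CE(t)\le Ce^{C\Lambda}$ and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\Big\{\|\phi-\bar\phi\|_{H^1}+\big\|e^{c|v|^2}\big(F-\mu(v-\bar ue_1)\big)\big\|_{H^1_xL^2_v}\Big\}\le C\big(\eps+\eps^{1/2}\|\phi_-(0)\|_{H^5}\big).
\end{equation}
\end{theorem}

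Since $H^1(\R)\subset L^\infty(\R)$, undoing the scaling gives the following statement.

\begin{corollary}
For every $\nu\ge0$, the solution of \eqref{VPL} given by \eqref{scaling} and Theorem \ref{main} is classical for $0\le t\le\eps^{-3/2}T$. On this interval its potential satisfies
\[
\big|\phi(t,x)-\eps\phi_+\big(\eps^{3/2}t,\eps^{1/2}(x-t)\big)-\eps\phi_-\big(\eps^{3/2}t,\eps^{1/2}(x+t)\big)\big|\le C\big(\eps^2+\eps^{3/2}\|\phi_-(0)\|_{H^5}\big).
\]
\end{corollary}

\begin{remark}
The last condition in \eqref{data} only identifies the KdV data. Given any drift $u_\ini\in H^s$ and any $f_\ini$ as in the second condition, it holds with $\phi_\pm(0)=\frac12(\int f_\ini\,dv\pm u_\ini)$. In particular, the theorem applies to every local Maxwellian with density $1+\eps n_\ini$, velocity $u_\ini e_1$ and temperature $1+\eps\theta_\ini$, where $n_\ini,u_\ini,\theta_\ini$ are bounded in $H^s$. For the one-wave local Maxwellians of \cite{DLYY} one may take $\phi_-=0$.
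\end{remark}

\begin{remark}
When $\phi_-=0$, the order $\eps$ in \eqref{rate} is optimal. Indeed, if $\int f_\ini\,dv=\bar\phi(0)$, then $\phi-\bar\phi=\eps(1-\eps\pa_x^2)^{-1}\bar\phi_{xx}$ at $t=0$.
\end{remark}

\begin{remark}\label{rk.scope}
In its range of $\nu$, \cite{DLYY} allows perturbations of size $\eps^2$ with two derivatives and heavier Gaussian tails, and bounds the distance to the corrected profile by $O(\eps^2)$. We do not recover those features. For $\nu=0$ we expect some condition on the tail to be needed for Sobolev bounds, because of the bump-on-tail instability, but we do not prove this. The numbers $20$ and $24/25$ are not optimized.
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{Two levels of estimates}
At low order we allow a loss of derivatives. We show that the pressure force $a$ is $O(\eps)$, and then compare $(u,\phi)$ with the KdV waves as for a pressureless fluid. At order $s$ we only need a bound that grows more slowly than any power of $1/\eps$. Interpolation connects the two levels, and it makes the highest order estimate linear.

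\subsubsection{Strong collisions}
We replace $\pa_x^sh$ by an unknown $f$ whose fluid part is exactly $M$ times a collision invariant. The factor $\la$ then multiplies only dissipated quantities, up to an error of size $\sqrt\ka$. For this reason no upper bound on $\nu$ appears.

\subsubsection{Weak collisions}
The equation for $f$ contains $\eps^{-1}\pa_x^{s+1}\phi\,\pa_1h$, and $\eps^{-1}\pa_x^{s+1}\phi$ is of size $\eps^{-3/2}$ in the energy norm. The Gaussian part of $h$ produces the electric energy. In Case I the rest of $h$ is of size $\eps$ and need not be damped, which would give a growth rate $\eps^{-1/2}$.

The weight $-\pa_1h/w_1$ would cancel this term, but it is singular at $w_1=0$. We therefore use an approximation of it outside a layer $|w_1|\lesssim\ell_0$. If $\ell_0\sim\eps$, the part left in the layer has $L^2$ norm $\eps^{3/2}$, which is just small enough. Collisions do not tolerate so thin a layer when $\la\gg\eps^2$, but then they control one velocity derivative of $f$. The choice $\ell_0^3\sim\eps\min\{1,\max\{\eps^2,\la\}\}$ satisfies both constraints throughout Case I; see Lemma \ref{layer}.

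\subsection{Related literature}
The macro-micro decomposition is due to Liu-Yang-Yu \cite{LYY}. Our collision estimates adapt those of Guo \cite{Guo} and Strain-Guo \cite{SG}. The tail in \eqref{defW} plays the role of Caflisch's decomposition \cite{Caf}, which is used in \cite{DLYY}, and its dependence on time follows Duan-Yang-Zhao \cite{DYZ}. The unknown $f$ is a good unknown in the sense of Alinhac \cite{Ali}. The treatment of the Poisson equation comes from \cite{GP,LLS}, and the splitting into two waves goes back to Schneider-Wayne \cite{SW}.

Weights of the form $-\pa_vF/v$ belong to the energy-Casimir method \cite{HMRW}, and one-bump profiles were exploited for a singular Vlasov equation by Bardos-Besse \cite{BB}. We have not seen the layer regularization elsewhere. For Sobolev estimates under a Penrose condition see \cite{HKR}, and for weak collisions near a global equilibrium see \cite{CLN}.

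\section{Preliminaries}\label{secPre}

From now on the constants depend only on $A$ and $T$, and $\eps$ is small in terms of them. In this section and the next, $F$ is the solution of Lemma \ref{local} on an interval $[0,T_1]$ with $T_1\le T$. We make the {\bf a priori assumption}
\begin{equation}\label{apriori}
\CE\le\eps^{-1/100},\qquad \|(\bp-\bp_0,u-\bar u,\phi-\bar\phi)\|_{L^2}+\|G\|_{14}\le\eps^{1/5}.
\end{equation}
One more assumption, \eqref{aprioriR}, will be added in Case I. Interpolation between $L^2$ and $H^s$, together with $r=\eps\phi-\eps^2\phi_{xx}$, gives
\begin{equation}\label{low}
\begin{gathered}
\|(\bp-\bp_0,\bm,u-\bar u)\|_{H^{s-1}}\le C\eps^{1/200},\qquad \|(u,\phi,r/\eps)\|_{H^{s-1}}\le C,\\
\|a\|_{H^{s-2}}\le C,\qquad \|a\|_{H^{s-1}}\le C\CE^{1/2}.
\end{gathered}
\end{equation}

At $t=0$ we have $u-\bar u=\eps\rho^{-1}\int v_1f_\ini\,dv$. Since $24/25>19/20$, it follows from \eqref{data} that
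\begin{equation}\label{initial}
\|h-\mu\|_{s,*}+\|G\|_s+\|(\bp-\bp_0,u-\bar u)\|_{H^s}\le C\eps,\qquad \CE\le C\qquad\text{at }t=0 .
\end{equation}

\subsection{The collision operator}
Fix $c_0>0$. We call a weight $W(w)$ {\it admissible} if $c_0\le W(0)\le1$ and
\[
-\na\log W=\gamma(w)w+e(w),\qquad c_0\le\gamma(w)\le2-c_0,\qquad |e(w)|\le\eta_0,
\]
where $\eta_0=\eta_0(c_0)$ is small. We call it {\it close to $\mu$} if moreover $\|W/\mu-1\|_{C^1(|w|\le1/\eta_0)}\le\eta_0$. The next lemma is proved in the appendix.

\begin{lemma}\label{collision}
For an admissible weight and $k\in\R$,
\begin{gather}
|\jw^{k+1}X|\le C_k\big(|\jw^kX|+|\jw^k\na X|\big),\label{hardy}\\
\Big|\int Q(X,Y)\Psi\,dw\Big|\le C|X|_\si|Y|_\si[\Psi],\qquad [X/W]\le C|X|_\si,\label{tri}\\
-\int\frac{\pa_\be LX\,\pa_\be X}W\,dw\ge c|\pa_\be X|_\si^2-C\sum_{|\be'|<|\be|}|\pa_{\be'}X|_\si^2-C\int_{|w|\le C}X^2dw .\label{coer}
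\end{gather}
If $W$ is close to $\mu$ and $X$ is microscopic, the last term in \eqref{coer} can be dropped.
\end{lemma}

For the weight \eqref{defW}, $1-\tau\le\min\{1,C\ka^{-1}e^{-|w|^2/4}\}$. Hence
\begin{equation}\label{bulk}
(1-\tau)\jw^k\le C_k|\log\ka|^{k/2}\qquad(k\ge0).
\end{equation}
Moreover, $-\na\log W=-(1-\tau)\na\log\CG+2\alpha\tau w$. By \eqref{low} and \eqref{bulk}, $W(t,x,\cdot)$ is admissible and close to $\mu$, with $c_0=\min\{10^{-3},2\alpha(T)\}$. The weights $\mu$ and $\mu^{19/10}$ are also admissible. From \eqref{hardy} and $|\pa_x\log W|\le C\jw^2$ we obtain
\begin{equation}\label{sob}
\sup_x|X|\le C\|X\|_1,\qquad \|X\|_n\le C\|X\|_{\si,n+1},\qquad \|X\|_{\si,n}\le C\|X\|_{n+1}.
\end{equation}
In Case I, \eqref{bulk} gives $|\pa_x\log W|\le C$. Integration by parts and \eqref{hardy} then yield $\|X\|_1^2\le C\|X\|\|X\|_2$, and therefore
\begin{equation}\label{interp}
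\|X\|_k\le C\|X\|^{1-k/n}\|X\|_n^{k/n}\qquad(0\le k\le n,\text{ Case I}).
\end{equation}

\subsection{A linear approximation}
Here $z$ is regarded as an independent variable, on which $L$ acts. Let
\[
\sA=(z_1^3-3z_1)\mu,\qquad \sB=z_1^2\mu,\qquad \sB_1=\big(z_1^2-\tfrac13|z|^2\big)\mu,\qquad \sC=\tfrac14(|z'|^2-2)\mu ,
\]
so that $L\sB=L\sB_1$. In both cases we define the microscopic function
\begin{equation}\label{defg1}
g_1(t,x)=\int_0^t\la\,r\Big(t',x+\frac{t-t'}\eps\Big)e^{\la(t-t')L}L\sB\,dt',\qquad\text{which solves}\quad Dg_1=\la L(g_1+r\sB).
\end{equation}
In Case I we also let $g(t,x,z)$ solve the linear problem
\begin{equation}\label{defg}
\begin{gathered}
D_ug+\Pi(z_1\pa_xg)+r_x\sA=\la\hat J,\qquad g(0,x,z)=h(0,x,\rho z_1,z')-\mu(z),\\
J=L(g+r\sB),\qquad \hat J=J+(1-\rho^2)\,\sC\int z_1^2J\,dz .
\end{gathered}
\end{equation}
Here $\Pi$ is the orthogonal projection of $L^2(\mu^{-1}dz)$ onto $\{\mu,z_1\mu\}^\perp$. The conditions $\int g\,dz=\int z_1g\,dz=0$ are preserved, so $\Pi(z_1g)=z_1g-z_1\mu\int z_1^2g\,dz$. We have $\int|z'|^2\sC\,dz=1$, $\int z_1^2\sC\,dz=0$ and $|w|^2=|z|^2+(\rho^2-1)z_1^2$. Hence $\hat J(z)$ is microscopic as a function of $w$.

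\begin{lemma}\label{linear}
Under \eqref{apriori}, $\|g_1\|_{17,*}\le C\eps$. In Case I, $\|g\|_{14,*}\le C\eps$. In particular, the derivatives of $g$ in $(x,z)$ of order at most $8$ are bounded pointwise by $C\eps\mu^{19/20}$.
\end{lemma}

\begin{proof}
Let $X(t)=e^{tL}L\sB$, which is microscopic. Use \eqref{coer} with the weight $\mu^{19/10}$, and control its last term by the estimate with the weight $\mu$. For each $n$ this gives a functional $Y_n\sim\sum_{|\be|\le n}|\pa_\be X|_*^2$ with
\[
Y_n'\le-c\sum_{|\be|\le n}|\jw^{-1/2}\pa_\be X|_*^2 .
\]
So every $Y_n$ is bounded, and by \eqref{hardy} so is $|\jw^2\pa_\be X|_*$ for every $\be$. H\"older's inequality now gives $Y_n'\le-cY_n^{5/4}$, whence $Y_n\le C(1+t)^{-4}$. Thus $Y_n^{1/2}$ is integrable in time, and \eqref{defg1} gives $\|g_1\|_{17,*}\le C\sup_t\|r\|_{H^{17}}\le C\eps$.

In Case I we have $\la\|1-\rho^2\|_{H^{s-1}}\le C$. The difference $g_2=g-g_1$ solves
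\[
D_ug_2+\Pi(z_1\pa_xg_2)-\la Lg_2=S+\la(1-\rho^2)\,\sC\int z_1^2Lg_2\,dz,
\]
where
\[
S=-r_x\sA-u\pa_xg_1-\Pi(z_1\pa_xg_1)+\la(1-\rho^2)\,\sC\int z_1^2L(g_1+r\sB)\,dz .
\]
We have $\|S\|_{15,*}+\|g_2(0)\|_{15,*}\le C\eps$. In $L^2(\mu^{-1}dzdx)$, the operator $\Pi z_1\pa_x$ is skew on the range of $\Pi$, and $g_2\mapsto\int z_1^2Lg_2\,dz$ is bounded. Let $g_3$ be the microscopic part of $g_2$ relative to $\mu$. The energy estimate for $\pa_x^jg_2$ with $j\le15$ gives
\[
\iint\frac{(\pa_x^jg_2)^2}\mu\,dzdx+\la\int_0^t\!\!\iint_{|z|\le C}(\pa_x^jg_3)^2\,dzdxdt'\le C\eps^2 .
\]
Next, $D_ug_3+z_1\pa_xg_3-\la Lg_3$ is the sum of the microscopic part of $S$ and of finitely many terms of the following form: $\mu$ times a polynomial in $z$, with coefficients linear in moments of $g_2$ and $\pa_xg_2$. It is therefore $O(\eps)$ in $\|\cdot\|_{14,*}$. The commutator of $\pa^j_\be$ with $u\pa_x+z_1\pa_x$ has order $j+|\be|$ and bounded coefficients. Apply \eqref{coer} with the weight $\mu^{19/10}$, sum with coefficients that decrease rapidly in $|\be|$, and use Gronwall's inequality. This gives $\|g_3\|_{14,*}\le C\eps$. The pointwise bounds follow from \eqref{hardy} and the Sobolev embedding.
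\end{proof}

We now define
\[
R=h-(\mu+g)(t,x,z)\quad\text{in Case I},\qquad R=G\quad\text{in Case II}.
\]
In both cases $\int R\,dw=\int w_1R\,dw=0$. In Case I, $R(0)=0$, and we add the {\bf a priori assumption}
\begin{equation}\label{aprioriR}
\|R\|_3\le\eps^{3/2}(1+\la)^{1/2}.
\end{equation}
The right side is at most $2\eps$. So Lemma \ref{linear} yields
\begin{equation}\label{caseI}
\|h-\mu\|_3+\|G\|_3+\|\bp-\bp_0\|_{H^3}+\|a\|_{H^2}\le C\eps\qquad\text{(Case I)}.
\end{equation}

\subsection{Transport of the weight}
For a function $Y(t,x,z)$, the continuity equation gives
\begin{equation}\label{Tz}
\CT\{Y(t,x,z)\}=D_uY+\rho z_1\pa_xY+\big(a/\rho-r_xz_1^2\big)\pa_{z_1}Y .
\end{equation}
The large term $w_1u_x\pa_1$ has disappeared, which is the reason for using $z$.

\begin{lemma}\label{weight}
Assume \eqref{apriori} and, in Case I, \eqref{aprioriR}. For all $B\ge1$ and $\eta>0$,
\begin{equation}\label{basic}
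\frac12\frac d{dt}\|X\|^2+B\|\jw^{1/2}X\|^2\le(\CT X,X)+C_{B,\eta}\Lambda\|X\|^2+\eta\la\|P_1X\|_\si^2 .
\end{equation}
In Case I, $\CT\log W\ge-C$. Finally, for a collision invariant $q$, the function $\Psi=q(M/W-1)$ satisfies
\begin{equation}\label{leak}
[\Psi]^2+\int W\Psi^2dw\le C(1+\la)^{-1}|q|^2 .
\end{equation}
In Case I the same holds with $\mu$ in place of $M$.
\end{lemma}

\begin{proof}
By the choice of $K$, we have $\CT(-\alpha|w|^2)\ge\alpha|w|^2-C$. Hence
\[
\CT\log W\ge(1-\tau)\CT\log\CG+\tau(\alpha|w|^2-C).
\]
In Case I, \eqref{Tz} and \eqref{caseI} give $|\CT\log\CG|\le C\eps\jw^3$, so $\CT\log W\ge-C$ by \eqref{bulk}. In Case II, \eqref{fluid} and \eqref{moments} give $|\CT\log\CG|\le C\jw^3$, and $|\log\ka|^2\le C\la^{1/2}$. Using \eqref{bulk} again, we get in both cases
\begin{equation}\label{pointW}
B\jw-\tfrac12\CT\log W\le C_B\min\big\{\jw^3,\ \Lambda+\la^{1/2}\jw^{-1}\big\}.
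\end{equation}
Since $\CT$ is divergence free,
\[
\frac12\frac d{dt}\|X\|^2=(\CT X,X)-\frac12(X\CT\log W,X).
\]
Write $X=qM+P_1X$, where $|q|+|P_1X|\le C|X|$. Use the first bound in \eqref{pointW} for $qM$ and the second for $P_1X$. This proves \eqref{basic}.

For \eqref{leak}, write $M/W-1=(M-\CG)/W-\tau$. We have $|\na\tau|\le C\jw\tau$ and $\int\jw^k\tau^2W\,dw\le C_k\ka$. The difference $M-\CG$ vanishes in Case II. In Case I, both $M-\CG$ and $\mu-\CG$ are $O(\eps\mu^{9/10})$ together with their gradients, and $\eps^2\le C(1+\la)^{-1}$.
\end{proof}

\section{Energy estimates}\label{secEnergy}

Throughout this section we assume \eqref{apriori} and, in Case I, \eqref{aprioriR}. At order $s$ the energy identities are justified by mollification in the usual way, since the transport coefficients are locally Lipschitz and the solution has Gaussian decay to spare.

\subsection{Lower order estimates on the non-fluid part}
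Let $\sum'$ denote the sum over $j+|\be|\le n$ with $j\le s-1$. Put $N_n[X]=\sum'c_\be\|\pa^j_\be X\|^2$, where $c_\be=\eta_1^{|\be|}$ and $\eta_1$ is a small fixed constant. Suppose that $X$ is microscopic and $\CT X=\la LX+S$. Then \eqref{basic} and \eqref{coer} give
\begin{multline}\label{hier}
\frac12\frac d{dt}N_n[X]+{\sum}'c_\be\Big\{c\la\|\pa^j_\be X\|_\si^2+B\|\jw^{1/2}\pa^j_\be X\|^2\Big\}\\
\le C_B\Lambda N_n[X]+{\sum}'c_\be\big(\pa^j_\be S-[\pa^j_\be,\CT]X,\pa^j_\be X\big).
\end{multline}
We estimate the terms that occur on the right.

The commutator is a sum of terms $\zeta\,\pa^{j'}_{\be'}X$ and $\zeta w_1\pa^{j'}_{\be'}X$ with $j'+|\be'|\le n$. Here $\zeta$ is $1$, or $\pa_x^iu$ with $i\le j+1$, or $\pa_x^ia$ with $i\le j$. If $i\le s-3$, then $\zeta$ is bounded by \eqref{low}. Otherwise $j'+|\be'|\le4$, and we put $\zeta$ in $L^2_x$ and the other factor in $L^\infty_x$. Writing $\|X\|_{+,n}^2=\sum_{j+|\be|\le n}\|\jw^{1/2}\pa^j_\be X\|^2$, we obtain
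\begin{equation}\label{comm}
\big\|\jw^{-1/2}[\pa^j_\be,\CT]X\big\|\le C\|X\|_{+,n}+C\mathbf 1_{n>14}\,\CE^{1/2}\|X\|_6 .
\end{equation}

By \eqref{fluid} and \eqref{moments}, $\CT M$ is $M$ times a cubic polynomial in $w$. Its coefficients are linear in $(u_x,\bp_x,\bm_x)$ and smooth in $(\bp,\bm)$. Therefore, for $j\le s-1$,
\begin{equation}\label{TM}
\|\jw\pa^j_\be\CT M\|\le C\quad(j\le14),\qquad \|\jw\pa^j_\be\CT M\|\le C\CE^{1/2}.
\end{equation}

Next apply the Leibniz rule and \eqref{tri} to $\CN$. In the terms from $Q(G,G)$, one factor carries at most $10$ derivatives, and is small in $L^\infty_x$ by \eqref{apriori} and \eqref{sob}. The $x$-derivatives of $M-\mu$ are small in $L^\infty_x$ up to order $s-2$, and in $L^2_x$ at order $s-1$. For $n\in\{14,s\}$ and $j+|\be|\le n$, this gives
\begin{equation}\label{nonlin}
\Big|\iint\pa^j_\be\CN\,\Psi\,dwdx\Big|\le C\Big(\eps^{1/200}\|G\|_{\si,n}+\mathbf 1_{j=s}\,\CE^{1/2}\|G\|_{\si,4}\Big)\big\|[\Psi]\big\|_{L^2_x}.
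\end{equation}

\begin{lemma}\label{strong}
In Case II,
\begin{gather}
\|G(t)\|_{14}^2+\la\int_0^t\|G\|_{\si,14}^2\,dt'\le C(\eps^2+\la^{-1}),\label{strong1}\\
\|\bp-\bp_0\|_{H^2}+\|G\|_1+\int_0^t\|a\|_{H^1}\,dt'\le C\eps .\label{strong2}
\end{gather}
\end{lemma}

\begin{proof}
Use \eqref{hier} for $X=G$ and $n=14$, together with \eqref{comm}, \eqref{TM} and \eqref{nonlin}. The source $\CT M$ contributes at most $C\|G\|_{\si,14}$. For large $B$ we get
\[
\frac d{dt}N_{14}[G]+c\la\|G\|_{\si,14}^2\le CN_{14}[G]+C\la^{-1},
\]
which proves \eqref{strong1}. Since $\la>\eps^{-1}$, it follows that $\int_0^t\|G\|_{\si,14}\,dt'\le C\eps$. The transport equations \eqref{moments} and $\|r\|_{H^2}\le C\eps$ now give the bounds for $\bp$ and $a$.

It remains to bound $\|G\|_1$. Let $G_1=g_1+r\sB_1$, as a function of $w$. It is microscopic, and $DG_1=\la LG_1+(Dr)\sB_1$. Here $Dr=-u_x-(ru)_x$. By \eqref{fluid}, \eqref{moments} and Lemma \ref{linear},
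\[
\|\CT M-u_x\sB_1\|_1\le C\big(\eps+\|G\|_{\si,14}\big),\qquad \|G_1\|_1+\|(\CT-D)G_1\|_1\le C\eps .
\]
So $X=G-G_1$ solves $\CT X=\la LX+\la\CN+S$ with $\int_0^t\|S\|_1^2\,dt'\le C\eps^2$. For $j+|\be|\le1$, the bracket in \eqref{nonlin} can be replaced by
\[
\big(\|\bp-\bp_0\|_{H^2}+\|G\|_{14}\big)\|G\|_{\si,14}\le C\eps^{1/2}\|G\|_{\si,14}.
\]
Thus \eqref{hier} with $n=1$ gives $\|X\|_1^2\le C\eps^2+C\eps\la\int_0^t\|G\|^2_{\si,14}\,dt'\le C\eps^2$.
\end{proof}

\begin{lemma}\label{weak}
In Case I,
\begin{equation}\label{weak1}
\|R\|_3\le C\eps^{11/7}(1+\la)^{1/2},\qquad \|G\|_{14}\le C\eps^{1/4},\qquad \|G\|_{\si,4}\le C\eps^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_a=(\mu+g)(t,x,z)$ and $a_R=\rho^{-2}\pa_x\int w_1^2R\,dw$. Then $\|a_R\|_{H^2}\le C\eps$. Since $\int w_1^2h_a\,dw=\rho^3(1+\int z_1^2g\,dz)$, we have
\[
a/\rho=3r_x+\pa_x\int z_1^2g\,dz+a_R+O_{L^2}(\eps^2).
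\]
Insert this in \eqref{Tz} and use \eqref{defg}. The linear terms cancel, because $-(3-z_1^2)z_1\mu=\sA$. We are left with
\[
\CT h_a=\la\hat J(z)-a_Rz_1\mu(z)-S_0,\qquad \|S_0\|\le C\eps^2 .
\]
Consequently
\[
\CT R=\la(LR+S_1)+a_Rz_1\mu(z)+S_0,\qquad S_1=Q(h-\mu,h-\mu)+\big\{L(h_a-\mu)-\hat J(z)\big\},
\]
and $S_1$ is microscopic. By Taylor's formula and Lemma \ref{linear}, $h_a-\mu=(g+r\sB)(w)+O(\eps^2)$ and $\hat J(z)=J(w)+O(\eps^2)$. The remainders, and two $w$-derivatives of the first one, are bounded by $C\eps(|r|+|r|^2/\eps)\mu^{9/10}$. So $\jw$ times the term in braces is $O(\eps^2)$ in $\|\cdot\|$. By \eqref{tri} and \eqref{caseI}, the first term of $S_1$ contributes at most $C\eps^2\|[\Psi]\|_{L^2_x}$ when tested against $\Psi$.

Write $R=q\mu+R_1$ with $R_1$ microscopic. When $LR+S_1=LR_1+S_1$ is tested against $R/W$, we may subtract $q$, which leaves $R_1/W+q(\mu/W-1)$. Then \eqref{coer}, \eqref{tri} and \eqref{leak} give
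\[
\la(LR+S_1,R)\le-c\la\|R_1\|_\si^2+C\|R\|^2+C\la\eps^4 .
\]
Since $\int w_1R\,dw=0$,
\[
|(a_Rz_1\mu(z),R)|=\Big|\iint a_Rz_1\tau R\,dwdx\Big|\le C\eps\sqrt\ka\,\|R\| .
\]
As $\CT\log W\ge-C$ and $R(0)=0$, Gronwall's inequality gives $\|R\|\le C\eps^2(1+\la)^{1/2}$.

By \eqref{apriori} and Lemma \ref{linear}, $\|R\|_{14}\le C$, so \eqref{interp} gives the first bound. For the other two, interpolate between $\|G\|\le C\eps$ and $\|G\|_{20}\le\eps^{-1/200}$, and use $\|G\|_{\si,4}\le C\|G\|_5$.
\end{proof}

\subsection{Lower order estimates on the fluid quantities}

\begin{lemma}\label{lefluid}
In both cases, $\|(u-\bar u,\phi-\bar\phi)\|_{H^1}\le C\big(\eps+\eps^{1/2}\|\phi_-(0)\|_{H^5}\big)$.
\end{lemma}

\begin{proof}
With $n=r/\eps=\phi-\eps\phi_{xx}$, the continuity equation reads $Dn+\eps^{-1}u_x+(nu)_x=0$. Set
\[
\bar n=\bar\phi-\eps\bar\phi_{xx},\qquad \hat u=\bar u-\frac\eps2\bar u_{xx}-\frac\eps4\big(\phi_+^2-(\phi_-^\eps)^2\big).
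\]
On functions of $\phi_+$ the operator $D$ acts as $\pa_t-\eps^{-1}\pa_x$, and on functions of $\phi_-$ as $\pa_t+\eps^{-1}\pa_x$. Using \eqref{KdV}, we find
\[
e_1:=D\bar n+\eps^{-1}\hat u_x+(\bar n\hat u)_x=O(\eps),\qquad e_2:=D\hat u+\hat u\hat u_x+\eps^{-1}\bar\phi_x=-(\phi_+\phi_-^\eps)_x+O(\eps)
\]
in $H^1$. For $i,j\le2$, integration in $t$ at fixed $x$ gives
\[
\int_0^T\!\!\int|\pa_x^i\phi_+|^2|\pa_x^j\phi_-^\eps|^2\,dxdt\le\frac\eps2\int\sup_t|\pa_x^i\phi_+|^2dx\int\sup_t|\pa_x^j\phi_-|^2dx\le C\eps\|\phi_-(0)\|_{H^5}^2 .
\]
In the last step we used the Sobolev inequality in $t$, the equation \eqref{KdV}, and its energy estimate $\|\phi_-(t)\|_{H^5}\le C\|\phi_-(0)\|_{H^5}$.

The differences $\tilde n=n-\bar n$, $\tilde u=u-\hat u$ and $\tilde\phi=\phi-\bar\phi$ satisfy $\tilde n=\tilde\phi-\eps\tilde\phi_{xx}$ and
\[
D\tilde n+\eps^{-1}(\rho\tilde u)_x+(\hat u\tilde n)_x=-e_1,\qquad D_u\tilde u+\hat u_x\tilde u+\eps^{-1}\tilde\phi_x=-a-e_2 .
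\]
For $j=0,1$, apply $\pa_x^j$ and test the two equations with $\pa_x^j\tilde\phi$ and $\rho\,\pa_x^j\tilde u$. The two terms of order $\eps^{-1}$ cancel. For $j=1$ there remains the commutator $(n_x\tilde u)_x$, whose coefficients are bounded by \eqref{low}. The terms with $\hat u\tilde n$ are integrated by parts, using
\begin{equation}\label{trick}
\int\zeta\,y_x(y-\eps y_{xx})\,dx=-\frac12\int\zeta_x(y^2-\eps y_x^2)\,dx .
\end{equation}
Hence $Z^2=\sum_{j\le1}\int\{\rho(\pa_x^j\tilde u)^2+(\pa_x^j\tilde\phi)^2+\eps(\pa_x^{j+1}\tilde\phi)^2\}dx$ satisfies
\[
\frac d{dt}Z^2\le CZ^2+CZ\|(a,e_1,e_2)\|_{H^1}.
\]
We have $Z(0)\le C\eps$ by \eqref{data} and \eqref{initial}. Also $\int_0^t\|a\|_{H^1}dt'\le C\eps$ by \eqref{caseI} or \eqref{strong2}. Gronwall's inequality completes the proof.
\end{proof}

\subsection{Correction of the weight}
In Case II we put $\omega=b=0$. In Case I, fix an odd function $\Theta\in C_c^\infty(-2,2)$ with $\Theta(y)=y$ on $[-1,1]$. For a large constant $K_1$, define
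\[
\ell_0=K_1\big(\eps\min\{1,\max\{\eps^2,\la\}\}\big)^{1/3},\qquad \ell=\ell_0e^{|z'|^2/36},
\]
\[
\chi=\Theta'(z_1/\ell),\qquad \psi=\frac{1-\chi}{z_1},\qquad \omega=\frac{\pa_{z_1}g}W,\qquad b=\omega\psi .
\]
Note that $K_1\eps\le\ell_0\le K_1\eps^{1/3}$. In Case I, $\vartheta\pa_1h/W=\rho(-z_1+\omega+\tau z_1)+\vartheta\pa_1R/W$, and $(1+b)(-z_1+\omega)=-z_1+\omega\chi+\omega b$. So in both cases
\begin{equation}\label{key}
\vartheta(1+b)\frac{\pa_1h}W=-w_1+\rho(\omega\chi+\omega b)+(1+b)\tau w_1+\vartheta(1+b)\frac{\pa_1R}W .
\end{equation}
We write $|f|_\la=|f|+\la^{1/2}|P_1f|_\si$. Since $|f|_\si\le C|f|+|P_1f|_\si$, we have
\begin{equation}\label{flam}
\min\{1,\la^{1/2}\}\,|f|_\si\le C|f|_\la .
\end{equation}

\begin{lemma}\label{layer}
Given $\eta\in(0,\frac12)$, one can fix $K_1$ so that the following hold for small $\eps$, for every $(t,x)$ and every function $f(w)$:
\begin{gather}
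\sup_w|b|\le\min\{\eta,\ C(1+\la)^{-1/2}\},\label{b1}\\
\Big|\int(\omega\chi+\omega b)f\,dw\Big|\le C\eps^{3/2}|f|_\la,\label{b2}\\
\la[bf/W]^2\le C_0\eta^2\la|P_1f|_\si^2+C|f|\,|f|_\la,\label{b3}\\
\Big|\int\frac{(\CT b)f^2}W\,dw\Big|\le C|f|\,|f|_\la+C\eps^{2/3}\la|P_1f|_\si^2 .\label{b4}
\end{gather}
The constant $C_0$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Only Case I needs a proof. Here $\mu=\mu(z)$, and we put $\varpi=(1-\tau)\mu^{-1/18}$. From $1-\tau\le\min\{1,C\ka^{-1}\mu^{2/3}\}\le C(\ka^{-1}\mu^{2/3})^{1/12}$ we get
\begin{equation}\label{varpi}
\varpi\le C\eps^{-1/3},\qquad \varpi\le C\ell/\ell_0\ \text{ for }|z_1|\le1,\qquad \varpi^2W\le\mu^{8/9},\qquad \varpi^4W\le\mu^{7/9}.
\end{equation}
Let $\Xi=\pa_{z_1}J/W$. Since $1/20<1/18$, Lemma \ref{linear} gives, for every $k$,
\begin{equation}\label{omega}
|\omega|+|\na\omega|+|\Xi|+|\na\Xi|\le C_k\eps\jw^{-k}\varpi .
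\end{equation}
Moreover,
\[
|\psi|\le\frac C{|z_1|+\ell},\qquad |\pa_{z_1}\psi|\le\frac C{(|z_1|+\ell)^2},\qquad |\na_{z'}\psi|\le\frac{C|z'|}{|z_1|+\ell}.
\]
Considering $|z_1|\le1$ and $|z_1|\ge1$ separately, we find $|b|\le C\eps/\ell_0+C\eps^{2/3}$, with $C$ independent of $K_1$. This is at most $\eta$ if $K_1$ is large, and at most $C\eps^{2/3}$ if $\la\ge1$. So \eqref{b1} holds. From now on $K_1$ is fixed, and \eqref{varpi} implies
\begin{equation}\label{varpi2}
\varpi\le C(|z_1|+\ell)/\ell_0 .
\end{equation}

\smallskip\noindent{\it Proof of \eqref{b2}.}
First,
\[
\int(\omega b)^2W\,dw\le C\eps^4\int\frac{\mu^{7/9}}{(|z_1|+\ell_0)^2}\,dz\le\frac{C\eps^4}{\ell_0}\le C\eps^3 .
\]
The function $\chi$ is supported in $|z_1|\le2\ell$, and $\chi=\pa_{z_1}\{\ell\,\Theta(z_1/\ell)\}$. We estimate the remaining term in two ways: directly, and after an integration by parts. Since $\int\ell^k\mu^{8/9}dz'\le C\ell_0^k$ for $k\le3$, we obtain
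\[
\Big|\int\omega\chi f\,dw\Big|\le C\eps\min\big\{\ell_0^{1/2}|f|,\ \ell_0^{3/2}|f|_\si\big\}.
\]
If $\la\le\eps^2$, then $\ell_0=K_1\eps$ and we use the first bound. If $\la\ge\eps^2$, then $\ell_0^3=K_1^3\eps\min\{1,\la\}$ and we use the second bound with \eqref{flam}.

\smallskip\noindent{\it Proof of \eqref{b3}.}
We have $[bf/W]^2\le C\sup|b|^2\,|f|_\si^2+C\int|\na b|^2f^2W^{-1}dw$. The first term is handled by \eqref{b1}. By \eqref{omega} and \eqref{varpi2},
\[
|\na b|\le\frac{C\eps}{\ell_0}\,\frac{\jw^{-2}}{|z_1|+\ell_0}.
\]
If $\la\le\eps^2$, this gives $\la|\na b|^2\le C\la\eps^2\ell_0^{-4}\le C$. If $\la\ge\eps^2$, we use the trace inequality
\[
\int\sup_{w_1}\frac{f^2}{\jw^4W}\,dw_2dw_3\le C|f|\,|f|_\si ,
\]
which follows by integrating the $w_1$-derivative. It gives
\[
\la\int\frac{|\na b|^2f^2}W\,dw\le C\la\eps^2\ell_0^{-3}|f|\,|f|_\si\le C\eps\max\{1,\la\}\,|f|\,|f|_\si .
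\]
For $\eps^2\le\la\le\eps^{-1}$ we have $\eps\max\{1,\la\}\le\min\{1,\la^{1/2}\}$, and we conclude by \eqref{flam}.

\smallskip\noindent{\it Proof of \eqref{b4}.}
We have $\CT z'=0$, $|\CT z_1|\le C\eps\jw^2$ and $|\CT\log W|\le C\jw^3$. By \eqref{Tz}, \eqref{defg} and $\la|1-\rho^2|\le C$,
\[
|\CT\omega-\la\Xi|\le C\eps\varpi .
\]
Hence \eqref{varpi2} gives
\[
|\CT b-\la\psi\Xi|\le C\eps/\ell_0+C\eps^2/\ell_0^2\le C,\qquad |\psi\Xi|\le C\jw^{-1}\eps/\ell_0 .
\]
This settles the case $\la\le1$. For $\la\ge1$ we have $\eps/\ell_0\le\eps^{2/3}$, and we write $f=qM+P_1f$. The terms containing $P_1f$ contribute at most
\[
C\la\eps^{2/3}\big(|q|\,|P_1f|_\si+|P_1f|_\si^2\big),
\]
and $\la\eps^{2/3}\le\la^{1/2}$. The last term is $\la\int\psi H\,dw$ with $H=\Xi q^2M^2/W$, where $|H|+|\pa_1H|\le C\eps|q|^2\mu^{1/2}$. Now $\psi$ is odd in $w_1$ and $|w_1\psi|\le C$. So only the odd part of $H$ contributes, and this term is at most $C\la\eps|q|^2\le C|f|^2$.
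\end{proof}

\subsection{Highest order energy}

\begin{proposition}\label{top}
In both cases, $\CE(t)\le Ce^{C\Lambda}$ on $[0,T_1]$.
\end{proposition}

\begin{proof}
Let
\[
\Upsilon=\la\|G\|_{\si,4}^2+\eps^{-3}(1+\la)^{-1}\|R\|_3^2 .
\]
In Case I, $\Upsilon\le C$ by \eqref{weak1} and \eqref{aprioriR}. In Case II, $\|R\|_3\le C\|G\|_{\si,4}$, and \eqref{strong1} gives
\[
\int_0^{T_1}\Upsilon\,dt\le C(1+\eps^{-3}\la^{-2})(\eps^2+\la^{-1})\le C .
\]
It therefore suffices to find $\CF\sim\CE$ with $\frac d{dt}\CF\le C(\Lambda+\Upsilon)\CF$.

\smallskip\noindent{\it Step 1. The good unknown.}
Put $\varphi=\pa_x^s\phi$ and
\[
f=\pa_x^sh-\pa_x^su\,\pa_1h-Y,\qquad Y=\pa_x^sM-\pa_x^s\bp\cdot\na_\bp M .
\]
Then $f=qM+P_1f$, with
\[
qM=\pa_x^s\bp\cdot\na_\bp M-\pa_x^su\,\pa_1M,\qquad P_1f=\pa_x^sG-\pa_x^su\,\pa_1G .
\]
In particular, $|q|\sim|\pa_x^s(\bp,u)|$ and $\int w_1f\,dw=\rho\,\pa_x^su$. By \eqref{low}, \eqref{sob} and \eqref{b1},
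\[
\CF:=1+N_s[G]+\iint\vartheta(1+b)\frac{f^2}W\,dwdx+\|\varphi\|_{L^2}^2+\eps\|\varphi_x\|_{L^2}^2\sim\CE ,
\]
and
\begin{equation}\label{recover}
\|\jw^{1/2}\pa_x^sG\|\le\|\jw^{1/2}f\|+C\CE^{1/2},\qquad \la\|\pa_x^sG\|_\si^2\le2\la\|P_1f\|_\si^2+C\Upsilon\CE .
\end{equation}

Apply $\pa_x^s$ to \eqref{eqh}, and use
\[
D_u\pa_x^su=-\eps^{-1}\varphi_x-\pa_x^sa-[\pa_x^s,u]u_x,\qquad \CT\pa_1h=\pa_1\CT h-\pa_xh+u_x\pa_1h .
\]
The terms $(\pa_x^sa-w_1\pa_x^{s+1}u)\pa_1h$, which would lose a derivative, cancel. We obtain
\begin{equation}\label{eqf}
\CT f=\eps^{-1}\varphi_x\pa_1h+\la(LP_1f+\CN_s)+\CR,
\end{equation}
where
\begin{align*}
\CN_s&=\pa_x^s\CN-\pa_x^su\,\big\{\pa_1(LG+\CN)-L\pa_1G\big\},\\
\CR&=-[\pa_x^s,u]\pa_xh-\sum_{i=1}^{s-1}\binom si\pa_x^i(a-w_1u_x)\,\pa_x^{s-i}\pa_1h+([\pa_x^s,u]u_x)\pa_1h+\pa_x^su\,(\pa_xh-u_x\pa_1h)-\CT Y .
\end{align*}
The function $Y$ involves at most $s-1$ derivatives of $\bp$. So by \eqref{fluid} and \eqref{moments}, $\CT Y$ involves at most $s$ derivatives of $(\bp,u,\bm)$, and it is linear in the highest ones. Arguing as for \eqref{comm}, we get
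\begin{equation}\label{rest}
\|\jw^{-1/2}\CR\|\le C\big(\CE^{1/2}+\|G\|_{+,s}\big).
\end{equation}

We test \eqref{eqf} against $\vartheta(1+b)f/W$. The proof of \eqref{basic} applies with the positive factor $\vartheta(1+b)$, and produces one more term:
\[
\frac12\iint\CT\{\vartheta(1+b)\}\frac{f^2}W\,dwdx .
\]
Since $|\CT\vartheta|\le C\jw$, \eqref{b4} bounds it, for any $\eta'>0$ and small $\eps$, by
\begin{equation}\label{extra}
C\|\jw^{1/2}f\|^2+\eta'\la\|P_1f\|_\si^2+C_{\eta'}\CE .
\end{equation}

\smallskip\noindent{\it Step 2. The collision term.}
The function $LP_1f+\CN_s$ is microscopic, so we may subtract $\vartheta q$ from the test function. This leaves
\[
\vartheta\big(P_1f/W+\Psi_1\big),\qquad \Psi_1=q(M/W-1)+bf/W .
\]
By \eqref{leak} and \eqref{b3},
\[
\la[\Psi_1]^2\le CC_0\eta^2\la|P_1f|_\si^2+C|f|\,|f|_\la ,
\]
where the first constant does not depend on $\eta$. By \eqref{tri} and \eqref{sob}, $\CN_s$ obeys the same bound \eqref{nonlin} as $\pa_x^s\CN$. We now fix $\eta$ small, and with it $K_1$. Then \eqref{coer} and \eqref{tri} show that the collision term is at most
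\begin{equation}\label{colltop}
-c\la\|P_1f\|_\si^2+C\eps^{1/100}\la\|G\|_{\si,s}^2+C(1+\Upsilon)\CE .
\end{equation}

\smallskip\noindent{\it Step 3. The electric field.}
We use \eqref{key}. Its first term contributes $-\eps^{-1}\int\varphi_x\,\rho\,\pa_x^su\,dx$. With $n=r/\eps$, this equals
\[
-\eps^{-1}\int\varphi_x\pa_x^s(\rho u)\,dx+\sum_{i=1}^s\binom si\int\varphi_x\,\pa_x^in\,\pa_x^{s-i}u\,dx .
\]
By the continuity and Poisson equations, the first integral is
\[
-\int\varphi\,D\pa_x^sn\,dx=-\frac12\frac d{dt}\big(\|\varphi\|_{L^2}^2+\eps\|\varphi_x\|_{L^2}^2\big).
\]
The sum is $O(\CE)$. For $i=s$ this follows from \eqref{trick}. For $i=s-1$, insert $\pa_x^{s-1}n=\pa_x^{s-1}\phi-\eps\varphi_x$ and integrate the first part by parts. For $i\le s-2$, integrate by parts and use $\|n\|_{H^{s-1}}\le C$.

For the other terms of \eqref{key} we use $\|\eps^{-1}\varphi_x\|_{L^2}\le\eps^{-3/2}\CE^{1/2}$. The second term is covered by \eqref{b2}. For the third,
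\[
\Big|\int(1+b)\tau w_1f\,dw\Big|\le C\sqrt\ka\,|f|\le C\eps^2|f| .
\]
For the fourth, note that $\int q\,\pa_1R\,dw=0$, because $\pa_1q$ is a combination of $1$ and $w_1$. So $(1+b)f/W$ may be replaced by
\[
(1+b)P_1f/W+q(M/W-1)+bqM/W .
\]
By \eqref{hardy} and \eqref{sob}, $\sup_x|\jw^{1/2}\pa_1R|\le C\|R\|_3$. Also $|\jw^{-1/2}P_1f|\le C(1+\la)^{-1/2}|f|_\la$. Together with \eqref{leak} and \eqref{b1}, these give
\[
\Big|\int(1+b)\frac{f\,\pa_1R}W\,dw\Big|\le C(1+\la)^{-1/2}\|R\|_3\,|f|_\la .
\]
So, for any $\eta'>0$, the last three terms of \eqref{key} contribute at most
\begin{equation}\label{force}
C(1+\Upsilon)^{1/2}\CE^{1/2}\big(\|f\|+\la^{1/2}\|P_1f\|_\si\big)\le\eta'\la\|P_1f\|_\si^2+C_{\eta'}(1+\Upsilon)\CE .
\end{equation}

\smallskip\noindent{\it Step 4. Conclusion.}
Add the estimate for $f$ to \eqref{hier} with $X=G$ and $n=s$. We use \eqref{comm}, \eqref{TM} and \eqref{nonlin} for the latter, and \eqref{rest}--\eqref{force} for the former. By \eqref{recover}, the left side controls $c\la\|G\|_{\si,s}^2$ and $cB\|G\|_{+,s}^2$, up to $C_B(1+\Upsilon)\CE$. Choose $\eta'$ small, then $B$ large, and then $\eps$ small. All dissipative terms and all terms with the weight $\jw^{1/2}$ are absorbed, and we arrive at
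\[
\frac d{dt}\CF\le C(\Lambda+\Upsilon)\CF .
\]
Since $\CF(0)\le C$ by \eqref{initial}, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secProof}

\begin{proof}
Let $F$ be the maximal solution of Lemma \ref{local}, with lifespan $T^*$. The ellipticity hypothesis of that lemma is checked below. By \eqref{initial}, the assumptions \eqref{apriori} and \eqref{aprioriR} hold strictly at $t=0$. Suppose that they hold on $[0,T_1]$, where $T_1\le T$ and $T_1<T^*$. Then on this interval:
\begin{itemize}
\item Proposition \ref{top} gives $\CE\le Ce^{C|\log\eps|^{1/2}}$;
\item Lemma \ref{lefluid}, Lemma \ref{strong}, Lemma \ref{weak} and \eqref{caseI} give
\[
\|(\bp-\bp_0,u-\bar u,\phi-\bar\phi)\|_{L^2}+\|G\|_{14}\le C\eps^{1/4};
\]
\item in Case I, Lemma \ref{weak} gives $\|R\|_3\le C\eps^{11/7}(1+\la)^{1/2}$.
\end{itemize}
The constants depend only on $A$ and $T$. For $\eps\le\eps_0(A,T)$ these bounds improve each assumption by a factor two. By continuity, the assumptions hold on $[0,T]\cap[0,T^*)$.

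We have $W\le Ce^{-\alpha(T)|w|^2}$, and $u$ is bounded in $H^s$ on this interval. Hence $e^{\alpha(T)|v|^2/4}(F-\mu)$ is bounded in $H^s$. Since $h$ is uniformly close to $\mu$, \eqref{matrix} gives $\Phi*h\ge\si/2$. Applied to a shifted Maxwellian, the same inequality gives $\si(v-ue_1)\ge c\si(v)$. So $\Phi*F\ge c\si$, at $t=0$ as well as later. Lemma \ref{local} now yields $T^*>T$.

Finally, $\|h-\mu\|_1\le C\eps$ by \eqref{caseI} or \eqref{strong2}. Write
\[
F-\mu(v-\bar ue_1)=(h-\mu)(t,x,v-ue_1)+\big\{\mu(v-ue_1)-\mu(v-\bar ue_1)\big\}.
\]
Then Lemma \ref{lefluid} gives \eqref{rate}, with $c=\alpha(T)/4$.
\end{proof}

\section{Appendix}

\subsection{The collision operator}
We use two facts from \cite{Guo}. First, the eigenvalues of $\si(w)$ are comparable to $\jw^{-3}$ in the direction of $w$, and to $\jw^{-1}$ on its orthogonal complement. Second, $-\int XLX\,\mu^{-1}dw\ge0$, with equality only when $X/\mu$ is a collision invariant.

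\begin{proof}[Proof of Lemma \ref{collision}]
Let $l=-\na\log W$. Admissibility gives
\[
C^{-1}e^{-(2-c_0)|w|^2/2-|w|}\le W\le Ce^{-c_0|w|^2/2+|w|},\qquad w\cdot l\ge c|w|^2-C,\qquad \si l\cdot l\le C\jw^{-1}.
\]
The last bound gives $[X/W]\le C|X|_\si$. The inequality \eqref{hardy} follows from
\[
\int\jw^{2k}X^2\,\frac{w\cdot l}W\,dw=-\int\frac{\na\cdot(w\jw^{2k}X^2)}W\,dw
\]
and the Cauchy-Schwarz inequality.

Let $|X|_\flat$ be the norm of $\jw^8X$ in $L^2\cap L^4$, so that $|X|_\flat\le C|X|_\si$. We have $\Phi\ge0$ and $\Phi(w-w_*)w\cdot w=\Phi(w-w_*)w_*\cdot w_*$. Also $|\na\Phi(w)|\le C|w|^{-2}$, which is locally in $L^{4/3}$. Therefore
\begin{equation}\label{matrix}
\Phi*|X|\le C\|\jw^8X\|_{L^2}\,\si,\qquad |\Phi*\na X|\le C\jw^{-2}|X|_\flat .
\end{equation}
Integrating by parts, and using $|\xi|^2\le C\jw^3\si\xi\cdot\xi$, we get
\begin{equation}\label{triflat}
\Big|\int Q(X,Y)\Psi\,dw\Big|\le C|X|_\flat|Y|_\si[\Psi].
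\end{equation}
This proves \eqref{tri}.

Next, $Q(\mu,X)=\na\cdot\{\si(\na X+wX)\}$ and $\na\cdot(\si w)=8\pi\mu$. With $\tilde X=X/\sqrt W$, it follows that
\begin{equation}\label{localpart}
-\int Q(\mu,X)\frac XW\,dw=\int\big(\si\na\tilde X\cdot\na\tilde X+V\tilde X^2\big)dw,\qquad V=\tfrac14\si l\cdot(2w-l)-4\pi\mu .
\end{equation}
Here
\[
\si l\cdot(2w-l)=\gamma(2-\gamma)\,\si w\cdot w+2(1-\gamma)\,\si w\cdot e-\si e\cdot e .
\]
So, if $\eta_0$ is small, $V\ge c\jw^{-1}$ outside a fixed ball. On the other hand, $Q(X,\mu)=(\Phi*X):\na^2\mu+8\pi\mu X$, and $\mu/\sqrt W$ has Gaussian decay. Hence, for every $\eta>0$,
\[
\Big|\int Q(X,\mu)\frac XW\,dw\Big|\le C\|\jw^8X\|_{L^2}|X|_\si\le\eta|X|_\si^2+C_\eta\int_{|w|\le C_\eta}X^2dw .
\]
This proves \eqref{coer} for $\be=0$. For $\be\ne0$, apply that case to $\pa_\be X$. The commutator $[\pa_\be,L]X$ is estimated by \eqref{tri}, and the local $L^2$ norm of $\pa_\be X$ by $\sum_{|\be'|<|\be|}|\pa_{\be'}X|_\si$. No local term in $X$ is needed when $\be\ne0$.

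Suppose that the last assertion fails for $\be=0$. Then there are admissible weights $W_k\to\mu$ in $C^1_{\rm loc}$ and microscopic functions $X_k$ such that
\[
|X_k|_\si=1,\qquad -\int\frac{X_kLX_k}{W_k}\,dw\le\frac1k .
\]
A subsequence converges to some $X$, weakly in $H^1_{\rm loc}$ and strongly in $\jw^{-8}L^2$. The limit is microscopic, and $X\ne0$ by \eqref{coer}. The expression \eqref{localpart} is lower semicontinuous along this sequence, because $V\ge0$ outside a fixed ball. The term with $Q(X_k,\mu)$ converges. Therefore $-\int XLX\,\mu^{-1}dw\le0$. This forces $X=0$, a contradiction.
\end{proof}

\subsection{Local existence}
In this subsection $\eps$ and $\la$ are fixed, and the constants may depend on them. The argument is standard; compare \cite{Flynn} for the periodic case.

\begin{lemma}\label{local}
Let $F_\ini\ge0$ satisfy $e^{|v|^2/4}(F_\ini-\mu)\in H^s$ and $\Phi*F_\ini\ge c\si$. Then \eqref{rVPL} has a unique maximal solution $F\ge0$, on an interval $[0,T^*)$, such that $e^{\varsigma|v|^2}(F-\mu)\in C([0,T^*);H^s)$ for all $\varsigma<1/4$. If $T^*<\infty$, there are no $\varsigma,c'>0$ for which both $\Phi*F\ge c'\si$ and $e^{\varsigma|v|^2}(F-\mu)$ is bounded in $H^s$ on $[0,T^*)$.
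\end{lemma}

\begin{proof}
Given $F'\ge0$ with $\Phi*F'\ge c'\si$ and with potential $\phi'$, consider the linear equation
\[
DF+v_1\pa_xF-\eps^{-1}\phi'_x\pa_{v_1}F=\la Q(F',F).
\]
It is solved by adding a vanishing viscosity. Since $Q(F',F)=(\Phi*F'):\na^2F+8\pi F'F$, it preserves nonnegativity.

We use the norms of Section \ref{secMain} in the variable $v$, with the weight $e^{-2(\varsigma-\eta t)|v|^2}$, where $0<\varsigma\le1/4$ and $\eta>0$ is arbitrarily small. The time derivative of the weight absorbs the term $\eps^{-1}|\phi'_x||v|$, and $\phi'_x\in H^{s+1}$ by the Poisson equation. By \eqref{matrix},
\[
\int Q(F',X)\frac XW\,dv\le-c|X|_\si^2+C|F'|_\flat^2|X|^2 .
\]
The commutators with $Q$ are bounded by \eqref{triflat}. In them the second argument carries at most $s-1$ derivatives, so its $\si$-norm is controlled by the energy. Put
\[
y'=\sum_{j+|\be|\le s}\int|\pa^j_\be(F'-\mu)|_\flat^2\,dx .
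\]
We obtain
\begin{equation}\label{localest}
\frac d{dt}\|F-\mu\|_s^2+c\la\|F-\mu\|_{\si,s}^2\le C\big(1+\|\langle v\rangle^8(F'-\mu)\|_{H^s}^2+\la y'\big)\big(1+\|F-\mu\|_s^2\big).
\end{equation}
By the Gagliardo-Nirenberg inequality, $y'\le C\|F'-\mu\|_s^{1/2}\|F'-\mu\|_{\si,s}^{3/2}$, and this holds with any Gaussian weight. So $\la\int_0^ty'\,dt'=O(t^{1/4})$ on sets of bounded energy and dissipation.

For a short time, the map $F'\mapsto F$ therefore preserves such a set. By \eqref{matrix} it also preserves a lower bound for $\Phi*F$. The same estimate at order zero, applied to differences, shows that the map is a contraction and gives uniqueness. The time of existence depends only on $c'$, on $\varsigma$ and on the norm of the data.

Finally, \eqref{localest} is linear in $\|F-\mu\|_s^2$, and its coefficient is integrable as soon as one Gaussian norm of $F'-\mu$ and its dissipation are bounded. For $F'=F$, a bound on such a norm implies one on its dissipation, again by \eqref{localest}. As $\eta$ is arbitrary, all the weights with $\varsigma<1/4$ then persist. This gives the continuation criterion.
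\end{proof}

\end{document}
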